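\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent\itshape\ignorespaces}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}
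\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}
\begin{center}
{\Large\bf Beurling Zeta Functions with a Functional Equation\\[2pt]
of Every Degree Greater than Two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hilberdink and Lapidus gave a criterion for the zeta function of a generalised prime
system to satisfy a functional equation, and asked when such an equation holds.
We show that for every gamma factor of real degree $d>2$, and every sufficiently large
conductor, it holds for continuum many discrete systems. Any finite initial
segment of the primes may be prescribed, and so may a finite set of zeros in a
half-plane $\Re s\ge\sigma_0>\frac12$. The zeta functions we construct satisfy the
Lindel\"of Hypothesis, and the error term of the integer counting function has exponent
exactly $\frac12-\frac1{2d}$, the value conjectured for number fields of degree $d$.
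All the results are unconditional.
\end{abstract}

\sect{\S1. Introduction}
\sub{1.1 Generalised primes and functional equations}
Let $\cP$ be a system of {\em g-primes} in the sense of Beurling \cite{B}, that is, an
unbounded sequence of real numbers $1<p_1\le p_2\le\cdots$. Its finite products, listed
once for each factorisation, are the {\em g-integers} $\cN$. With $s=\sigma+it$, put
\[ N(x)=\sum_{n\in\cN,\ n\le x}1,\qquad \psi(x)=\sum_{p^k\le x}\log p,\qquad
\zeta(s)=\prod_{p\in\cP}(1-p^{-s})^{-1}.\]
As in Hilberdink and Lapidus \cite{HL}, we call $\cP$ an $[\alpha,\beta]$-{\em system} if
$\alpha,\beta<1$ are the least exponents such that, for some $\rho>0$ and all $\eps>0$,
\[ \psi(x)=x+O(x^{\alpha+\eps}),\qquad N(x)=\rho x+O(x^{\beta+\eps}).\tag{1.1}\]

The paper \cite{HL} examines how much of the analytic theory of Riemann's zeta function
survives in this setting. The first estimate in (1.1) continues $\zeta(s)$, without
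zeros, to $\sigma>\alpha$ (Theorem 2.1 there). The two estimates together give
$\zeta(s)=O(|t|^\eps)$ for $\sigma>\max\{\alpha,\beta\}$ (Theorem 2.3). Finally, a
continuation satisfying
\[ G_1(1-s)\zeta_1(1-s)=G_2(s)\zeta_2(s),\tag{1.2}\]
where $G_r$ is the Mellin transform of a kernel $g_r$, is equivalent to a modular identity
for the sums $\sum_{n\in\cN_r}g_r(nx)$ (Theorem 3.2; see also Bochner \cite{Bo}).
This criterion does not produce solutions, and the question of when (1.2) holds was left
open. Our aim is to replace the criterion by an existence theorem.

The question has content only if the kernels are fixed in advance. Indeed, the first
estimate in (1.1) gives $\log\zeta(s)=O(|t|)$ for $\sigma\ge\alpha+\eps$, $|t|\ge1$.
Hence $e^{(s-1/2)^2}/\zeta(s)$ is the Mellin transform of a rapidly decreasing kernel,
and with this kernel (1.2) is trivial. We therefore use the classical {\em gamma factors}
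\[ \gamma(s)=\prod_{j=1}^{j_0}\Gamma(\lambda_js+\lambda_j')\qquad
(\lambda_j>0,\ \Re\lambda_j'\ge0),\]
which we assume to be real on the real axis. The {\em degree} is $d=2\sum\lambda_j$.
We say that $\cP$ is {\em self-dual of type} $(\gamma,Q)$ if its Euler product converges
for $\sigma>1$ and
\[ \xi(s)=s(s-1)Q^s\gamma(s)\zeta(s)\]
extends to an entire function, bounded in vertical strips, with $\xi(1)\ne0$ and
$\xi(1-s)=\xi(s)$. If $g$ is the kernel with Mellin transform $Q^s\gamma(s)$, the
corresponding modular identity is
\[ \xi(1)+\sum_{n\in\cN}g(nx)=\frac1x\Bigl(\xi(1)+\sum_{n\in\cN}g(n/x)\Bigr).\]

We recall earlier work in \S1.2 and state the theorem in \S1.3. In \S2 we correct a given
function so that it satisfies the functional equation. In \S3 we set up a fixed point
problem whose purpose is to realise this correction by moving g-primes. In \S4 we prove
square-root cancellation for the resulting random system, and in \S5 we deduce the theorem.

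\sub{1.2 Summary of earlier work}
Two lines of research are relevant. The first concerns the functional equation.
\begin{itemize}
\item Hamburger (\cite{Ha}, 1921) showed that Riemann's equation essentially determines
his zeta function among ordinary Dirichlet series. Kahane and Mandelbrojt
(\cite{KM}, 1958) studied that equation for general Dirichlet series, and Ryavec
(\cite{Ry}, 1975) for Euler products over g-primes. Hilberdink (\cite{H12}, 2012) showed
that a discrete system with $N(x)-\rho x$ periodic consists of all but finitely many
rational primes. These results concern degree one.
\item The self-dual systems that we know of in the literature come from arithmetic and have
integer degree. Dedekind zeta functions give examples, as does the zeta function of the
Hurwitz quaternions after rescaling. For the Selberg class, the degree has been
conjectured always to be an integer (see \cite{CG}).
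\item With arbitrary coefficients and no Euler product the problem is linear. The Fourier
interpolation formulae of Radchenko and Viazovska (\cite{RV}, 2019) and of Kulikov,
Nazarov and Sodin (\cite{KNS}, 2023) then yield many summation formulae. Their critical
nodes $\sqrt n$ correspond to $d=2$.
\end{itemize}
The second concerns the exponents in (1.1).
\begin{itemize}
\item Hilberdink (\cite{H05}, 2005) proved that $\max\{\alpha,\beta\}\ge\frac12$.
\item Diamond, Montgomery and Vorhauer (\cite{DMV}, 2006) and Broucke, Debruyne and
Vindas (\cite{BDV}, 2020) showed that a power saving in either estimate does not imply one
in the other. Zhang (\cite{Z}, 2007) found a system with $\alpha,\beta\le\frac12$.
These papers approximate a continuous system by random g-primes, a method later refined by
Broucke and Vindas \cite{BV}.
\item Broucke, Debruyne and R\'ev\'esz (\cite{BDR}, 2023) constructed
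$[\alpha,\beta]$-systems for all $0\le\alpha<1$ and $\frac12\le\beta<1$, and systems with
finitely many prescribed zeros. On the Riemann Hypothesis they also obtained certain
systems with $\beta<\frac12$.
\end{itemize}
None of these random constructions gives a functional equation.

\sub{1.3 Statement of results}
\begin{stm}{Theorem 1.1}
Let $\gamma$ be a gamma factor of degree $d>2$. Let $\frac12<\sigma_0<1$, let $\cZ$ be a
finite (possibly empty) multiset in the strip $\sigma_0<\sigma<1$, symmetric about the real
axis, and let $1<p_1\le\cdots\le p_{k_0}$ be given. Then for every sufficiently large $Q$
there are continuum many g-prime systems which begin with $p_1,\ldots,p_{k_0}$ and have the
following properties.
\begin{enumerate}
\item The system is self-dual of type $(\gamma,Q)$.
\item The zeros of $\zeta(s)$ in $\sigma\ge\sigma_0$ are exactly the points of $\cZ$, and
\[ \psi(x)=x-\sum_{z\in\cZ}\frac{x^z}{z}+O(x^{\sigma_0}).\]
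\item For every $\eps>0$ we have $|t|^{-\eps}\le|\zeta(s)|\le|t|^{\eps}$ whenever
$\sigma\ge\frac12+\eps$ and $|t|$ is sufficiently large.
\item For some $\rho>0$, the estimate $N(x)=\rho x+O(x^{\frac12-\frac1{2d}+\eps})$ holds for
every $\eps>0$ and for no $\eps<0$.
\end{enumerate}
\end{stm}
Taking $\cZ=\{\alpha\}$ gives the following.
\begin{stm}{Corollary 1.2}
For every real $d>2$ and every $\alpha\in(\frac12,1)$ there is a self-dual
$[\alpha,\frac12-\frac1{2d}]$-system of degree $d$.
\end{stm}

\noindent{\em Remarks.} (i) By (a), (c) and convexity, the order function of $\zeta$ is
$\max\{0,d(\frac12-\sigma)\}$ for all real $\sigma$; this is the Lindel\"of Hypothesis.
Theorem 2.3 of \cite{HL} determines the order only for $\sigma>\alpha$. The exponent in
(d) is the one conjectured at the end of \cite[\S2]{HL} for arithmetic systems.

(ii) Some lower bound on $Q$ is necessary. Hadamard's product gives $\xi'(2)/\xi(2)\ge0$,
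that is, $\log Q\ge-\zeta'(2)/\zeta(2)-\gamma'(2)/\gamma(2)-\frac32$.

(iii) Heuristically, the functional equation prescribes the frequencies $|t|\le x^{2/d}$ of
the g-integers near $x$ in terms of smaller g-integers. This makes about $x^{2/d}$ conditions
on about $x/\log x$ g-primes, so $d>2$ is the whole range in which the unknowns outnumber
the conditions. We prove nothing about $d\le2$, and we do not reach $\alpha=\frac12$.

\sect{\S2. Correcting a function to satisfy the functional equation}
\sub{2.1 Notation}
Write $\tau=|t|+2$ and $Y=Q\tau^{d/2}$. We work in the variable $v=\log x$. A measure $\mu$
on $[0,\infty)$ is identified with its Laplace transform $\mu(s)=\int e^{-sv}d\mu(v)$, so
that products are convolutions. We write $\mu_{[\sigma]}$ for the measure
$e^{-\sigma v}\mu$ and $\|\mu\|_\sigma$ for its total variation. The Laplace transform of a
function $c$ is $\hat c$.

As in \cite{BDR}, we start from a rational function with the required zeros. Let
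\[ H(s)=\prod_{z\in\cZ}(s-z)(s-1+z),\qquad
\zeta_0(s)=\frac{s^{1-2|\cZ|}H(s)}{s-1},\qquad G(s)=s^{2-2|\cZ|}Q^s\gamma(s).\]
Then
\[ H(1-s)=H(s),\qquad s(s-1)Q^s\gamma(s)\zeta_0(s)=H(s)G(s).\tag{2.1}\]
For $\sigma>1$ we have $\zeta_0=\exp\hat f_0$, where
\[ f_0(v)=\frac1v\Bigl(e^v-1-\sum_{H(z)=0}(e^{zv}-1)\Bigr)\qquad(v>0).\]
Fix $v_0\ge1$ such that $e^{v_0}>p_{k_0}$ and $|f_0(v)-e^v/v|\le e^v/(4v)$ for $v\ge v_0$. Put
\[ \kappa=\frac{d-2}{4d},\quad b=1-2\kappa,\quad b_1=1-\kappa,\quad
\eps_0=\frac{\min\{\kappa,\sigma_0-\frac12\}}{100},\quad L=6+\frac1{\eps_0}.\]
Since $2/d<b<b_1<1$, we can choose $A\ge L$, and then an integer $J$, so that
\[ \frac{Ad}2\ge4+\frac{A+L}{b_1},\qquad J\kappa\ge2A,\qquad \frac{(Jb-1)d}2\ge J+2.\tag{2.2}\]
Implied constants may depend on the data of the theorem, on these parameters, and on the lines
and exponents named in an estimate. {\em Until \S5.3 they do not depend on $Q$.}

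The function $G$ is holomorphic and non-zero for $\sigma>0$. Let $z=a+it$ and
$w=\sigma-a+iy$, with $a$ and $\sigma$ in a compact subset of $(0,\infty)$. Stirling's
formula gives
\[ \frac{\partial^j}{\partial t^j}\,\frac{G(z)}{G(z+w)}\ll\tau^{-j}Y^{a-\sigma}e^{C|y|}
\qquad(j=0,1,2).\tag{2.3}\]
Note that $\log Q$ cancels from the logarithmic derivative of this quotient.

\sub{2.2 The correction operator}
In this section $E$ is holomorphic for $\sigma>\frac12$, real on the real axis, and of
polynomial growth in every strip $a\le\sigma\le a'$, for some $a>\frac12$. Put
$|E|_{a,l}=\sup_t\tau^{-l}|E(a+it)|$ and $K(w)=e^{w^2}/w$. For $\sigma>a$ define
\[ \cR E(s)=\frac1{2\pi i}\int_{(a)}\frac{G(z)}{G(s)}E(z)\{K(z-s)+K(z+s-1)\}\,dz.\tag{2.4}\]
This does not depend on the choice of $a$. The formula is modelled on the approximate
functional equation (see \cite[\S5.2]{IK}).

\begin{stm}{Lemma 2.1}
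If $Q$ is large, there is a linear operator $\cD$ with the following properties.
\begin{enumerate}
\item $G\cdot(E+\cD E)$ extends to an entire function which is invariant under
$s\mapsto1-s$ and decays exponentially in vertical strips.
\item For $\sigma$ in a compact subset of $(a,\infty)$ and every $k$,
\[ |\cR E(s)|+|\cD E(s)|\ll Y^{a-\sigma}\tau^l|E|_{a,l},\qquad
\cD E(s)-\cR E(s)\ll(Q\tau)^{-k}|E|_{a,l}.\]
\item For large $\sigma$, $\cD E$ is the Laplace transform of a smooth real function which
vanishes for $v\le v_0$ and each of whose derivatives grows at most exponentially.
\end{enumerate}
\end{stm}
\begin{pf}
Let $\Xi(s)=\frac1{2\pi i}\int_{(a')}G(z)E(z)K(z-s)\,dz$, with any $a'>\max\{a,\sigma\}$.
This function is entire and decays exponentially in vertical strips. Moving the line to
$\Re z=a$ shows that
\[ G(s)(E(s)+\cR E(s))=\Xi(s)+\Xi(1-s)\qquad(\sigma>a).\]
Thus $\cR$ has property (a). The bound for $\cR E$ in (b) follows from (2.3), after
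replacing $z$ by $\bar z$ in the second term of (2.4).

By that bound, the inverse Laplace transform $h$ of $\cR E$ is smooth, and
$h^{(j)}(v)\ll Q^{a-\sigma}e^{\sigma v}|E|_{a,l}$ on $\R$ for every sufficiently large
$\sigma$. Fix a smooth function $\chi_0$ equal to $1$ for $v\le v_0$ and to $0$ for
$v\ge v_0+1$, and put $\cS E(s)=\int_\R\chi_0(v)h(v)e^{-sv}dv$. Then $\cS E$ is entire, and
integration by parts gives
\[ \cS E(s)\ll(Q\tau)^{-k}|E|_{a,l}\tag{2.5}\]
for every $k$, in every vertical strip. The operator $\cR-\cS$ has property (c).

For large $Q$, (2.5) shows that $\cS$ at least halves the norm $|\cdot|_{2,0}$. Hence
$E^\flat=\cS E-\cS^2E+\cS^3E-\cdots$ is entire, obeys the bound (2.5), and satisfies
$E^\flat=\cS(E-E^\flat)$. Define
\[ \cD E=(\cR-\cS)(E-E^\flat)=\cR E-\cR E^\flat-E^\flat.\]
The first expression gives (c) and the second gives (b). Finally
$E+\cD E=(1+\cR)(E-E^\flat)$, which gives (a).
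\end{pf}

\sect{\S3. A fixed point problem for the g-primes}
\sub{3.1 Sampling a density}
As in \cite{BV}, we shall place one random g-prime in each cell of unit mass. In addition,
the error made in each cell is passed on to later cells, so that it becomes negligible at low
frequencies. This device comes from sigma-delta quantisation \cite{DD}, \cite{Gu}.
For sequences $u,\tilde u\in(0,1)^\N$ write $\Delta_n=\max_{k\le n}|u_k-\tilde u_k|$.

\begin{stm}{Lemma 3.1}
There is a constant $R$ such that to every $u\in(0,1)^\N$ one can attach points
$0<y_1<y_2<\cdots$ and real measures $\omega_n=\delta_{y_n}-h_n(y)\,dy$ with the following
properties.
\begin{enumerate}
\item $\omega_n$ is supported in $I_n=[n-3R,n+3R]\cap[0,\infty)$, the function $h_n$ has
variation $O(1)$ on $\R$, and $\sum_nh_n=1$ on $(0,\infty)$.
\item $\omega_n$ depends only on $u_1,\ldots,u_n$, and $\int_0^1\omega_n\,du_n=0$. Also
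$\frac23\le\partial y_n/\partial u_n\le2$ and $\partial^2y_n/\partial u_n^2\ll1$.
\item We have $y_n-\tilde y_n\ll\Delta_n$ and, for $\phi\in C^J(I_n)$ and $1\le j\le J$,
\[ \int\phi\,d\omega_n\ll\sup_{I_n}|\phi^{(j)}|,\qquad
\int\phi\,d(\omega_n-\tilde\omega_n)\ll\Delta_n\sup_{I_n}|\phi^{(j)}|.\]
\end{enumerate}
\end{stm}
\begin{pf}
Fix a smooth real $\varphi$ supported in $[1,2]$, with $\int\varphi=1$ and
$\int y^j\varphi(y)dy=0$ for $1\le j\le J$. Let $\varphi_R(y)=\varphi(y/R)/R$. Put
$\theta(z)=\#\{n:n-1+u_n\le z\}-z$ for $z>0$ and $\theta(z)=0$ for $z\le0$, so that
$|\theta|\le1$. Let $Z(y)=y$ for $y\le0$, and extend $Z$, in steps of length $R$, by
\[ Z(y)=y-\int\varphi_R(y-w)\,\theta(Z(w))\,dw.\tag{3.1}\]
The $j$th derivative of $Z(y)-y$ is at most $R^{-j}\int|\varphi^{(j)}|$ in modulus. Thus
$\frac12\le Z'\le\frac32$ if $R$ is large. Let $W=Z^{-1}$ and define
\[ y_n=W(n-1+u_n),\qquad \pi_n=\delta_{y_n}-1_{(W(n-1),W(n)]}\,Z'(y)\,dy,\qquad
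\omega_n=\pi_n-\varphi_R*\pi_n.\]
The measure $\sum\pi_n$ is the derivative of $\theta\circ Z$, so (3.1) gives
$\sum\varphi_R*\pi_n=1-Z'$, and (a) follows. By (3.1), the numbers $u_1,\ldots,u_{n-1}$
determine $Z$ up to the point $W(n-1)+R$, and hence determine $W$ on $(-\infty,n]$.
This gives (b).

Next we show that $W-\tilde W\ll\Delta_n$ on $(-\infty,n]$. By the last remark we may assume
that $u_k=\tilde u_k$ for $k>n$. Equation (3.1) and its derivative can be written
\begin{align*}
W(z)-z&=\int_{z-3R}^z\varphi_R(W(z)-W(x))\,\theta(x)W'(x)\,dx,\\
1-1/W'(z)&=\int_{z-3R}^z\varphi_R'(W(z)-W(x))\,\theta(x)W'(x)\,dx.
\end{align*}
The numbers $D_0=\sup|W-\tilde W|$ and $D_1=\sup|W'-\tilde W'|$ are finite, and
$\int_{k-1}^k|\theta-\tilde\theta|\le\Delta_n$ for all $k$. Subtracting the equations for $u$
and $\tilde u$, we obtain
\[ D_0\ll D_0/R+D_1+\Delta_n,\qquad D_1\ll(D_0/R+D_1+\Delta_n)/R,\]
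with constants depending only on $\varphi$. Hence $D_0\ll\Delta_n$ if $R$ is large.

Finally, with $\phi_1(y)=\phi(y)-\int\varphi_R(w)\phi(y+w)dw$, we have
\[ \int\phi\,d\omega_n=\phi_1(W(n-1+u_n))-\int_{n-1}^n\phi_1(W(z))\,dz.\]
Taylor's theorem gives $\phi_1'\ll\sup_{I_n}|\phi^{(j)}|$ on the relevant range, and (c) follows.
\end{pf}

\sub{3.2 A family of g-prime systems}
Let $\cH$ be the Hilbert space of real functions $c$ on $\R$ which vanish for $v\le v_0$,
have $J+1$ weak derivatives, and satisfy
\[ \|c\|^2=\sum_{j=0}^{J+1}\int|c^{(j)}(v)|^2e^{-2(3A+jb)v}\,dv<\infty.\]
Let $\cC$ be the closed convex set of those $c\in\cH$ for which, when $v\ge v_0$,
\[ |c(v)|\le\frac{e^v}{4v},\qquad |c^{(j)}(v)|\le e^{(1+jb)v}\quad(1\le j\le J).\]
Given $c\in\cC$ and $u\in(0,1)^\N$, put $f=f_0+c$ and let $\Psi$ be the inverse of the
function $v\mapsto\int_{v_0}^vf$ on $[v_0,\infty)$. The system $\cP(c,u)$ consists of
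$p_1,\ldots,p_{k_0}$ followed by
\[ q_n=\exp\Psi(y_n)\qquad(n\ge1).\]
At the points $v\in\Psi(I_n)$ we have
\[ e^v\asymp n\log2n,\qquad f(v)\asymp n,\qquad f^{(j)}(v)\ll n^{1+jb_1}\quad(1\le j\le J).\tag{3.2}\]
Let $\ell_n$ be the image under $\Psi$ of the measure $h_n(y)dy$, and define
\[ E_0(s)=\exp\Bigl(-\int_0^{v_0}e^{-sv}f_0(v)\,dv\Bigr)\prod_{k\le k_0}\frac1{1-p_k^{-s}},\qquad
E_n(s)=\frac{e^{-\ell_n(s)}}{1-q_n^{-s}},\qquad E=\prod_{n\ge0}E_n.\]
Since $\|\log E_n\|_\sigma\ll(n+1)^{-\sigma}$ for $\sigma>0$, we have
$\|E^{\pm1}\|_\sigma\ll1$ for $\sigma>1$. By Lemma 3.1(a), the zeta function of $\cP(c,u)$ is
\[ \zeta(s)=e^{\hat f(s)}E(s)=\zeta_0(s)e^{\hat c(s)}E(s)\qquad(\sigma>1).\tag{3.3}\]

\begin{stm}{Lemma 3.2}
The product $E$ converges locally uniformly for $\sigma>\frac12$, and $E^{\pm1}$ is bounded
on compact subsets of this half-plane, uniformly in $(c,u)$. Let $l=2+(A+L)/b_1$. For two
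pairs $(c,u)$, $(\tilde c,\tilde u)$ and bounded $\sigma\ge2A$,
\[ E(s)-\tilde E(s)\ll\tau^l\,\Theta,\qquad\mbox{where}\quad
\Theta=\|c-\tilde c\|+\sum_{n\ge1}\Delta_nn^{-3A-L}.\]
\end{stm}
\begin{pf}
For $n\ge1$ we have
\[ \log E_n(s)=\int e^{-s\Psi}d\omega_n+\sum_{k\ge2}\frac{q_n^{-ks}}k.\tag{3.4}\]
For $1\le j\le J$, the $j$th derivative of $e^{-s\Psi}$ is a linear combination of terms
$s^ke^{-sv}f^{-j}\prod_m(f^{(k_m)}/f)$, evaluated at $v=\Psi$, with $k\ge1$ and
$k+\sum k_m=j$. So by (3.2)
\[ (e^{-s\Psi})^{(j)}\ll n^{-\sigma}(\tau/n+n^{-\kappa})^j\qquad\mbox{on }I_n.\tag{3.5}\]
Taking $j=J$ in Lemma 3.1(c), we see that the integral in (3.4) is $O(n^{-\sigma-2A})$ when
$n^{b_1}\ge\tau$. This proves the first assertion.

Sobolev's inequality on unit intervals gives
$(c-\tilde c)^{(j)}(v)\ll n^{3A+1+jb_1}\|c-\tilde c\|$ for $j\le J$ and $e^v\ll n\log2n$.
Differentiating along the segment from $c$ to $\tilde c$, which lies in $\cC$, we get
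\[ \Psi-\tilde\Psi\ll n^{3A}\|c-\tilde c\|\qquad\mbox{on }I_n.\tag{3.6}\]
Differentiating each of the terms above in the same way shows that
$(e^{-s\Psi}-e^{-s\tilde\Psi})^{(j)}$ obeys the bound (3.5) multiplied by
$\tau n^{3A+1}\|c-\tilde c\|$. Now apply Lemma 3.1(c), with $j=J$ if $n^{b_1}\ge\tau$ and
with $j=1$ otherwise. For $\sigma\ge2A$ the result is
\[ \log E_n-\log\tilde E_n\ll\bigl(n^{3A+1}\|c-\tilde c\|+\Delta_n\bigr)\times
\begin{cases}\tau n^{-4A}&(n^{b_1}\ge\tau),\\ \tau^2n^{-2A}&(n^{b_1}<\tau).\end{cases}\]
In both cases the last factor is at most $\tau^ln^{-3A-L}$. Since $\log E$ and
$\log\tilde E$ are bounded for $\sigma\ge2$, the lemma follows on summing over $n$.
\end{pf}

\sub{3.3 The fixed point}
By (2.1), (3.3) and Lemma 2.1(a), the functional equation holds if
$e^{\hat c}=1+\cD E/E$. We therefore define $\Phi=\Phi(c,u)$ by
\[ \hat\Phi(s)=\log\Bigl(1+\frac{\cD E(s)}{E(s)}\Bigr)\qquad(\sigma\ge3).\tag{3.7}\]
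To see that this makes sense, note that $\cD E$ is bounded for $\sigma\ge3$ by
Lemma 2.1(b) and (c). It is $O(1/Q)$ on the line $\sigma=3$, and therefore throughout that
half-plane. Moreover
\[ \hat\Phi(s)\ll Y^{2-\sigma}\qquad\mbox{for bounded }\sigma\ge3,\tag{3.8}\]
and Lemma 2.1(c) shows that $e^{v_0\sigma}|s|^2\hat\Phi(s)$ is bounded for large $\sigma$.
Hence $\Phi$ is smooth, vanishes for $v\le v_0$, and belongs to $\cH$.

We do not yet know that $\Phi\in\cC$. For the moment we force this by a projection, which
will be removed in \S5.2.

\begin{stm}{Proposition 3.3}
Let $Q$ be large. For each $u$ there is a unique $c=c(u)\in\cC$ which is the nearest point
of $\cC$ to $\Phi(c,u)$. It satisfies
\[ \|c(u)-c(\tilde u)\|\ll\sum_{n\ge1}\Delta_nn^{-3A-L}.\tag{3.9}\]
\end{stm}
\begin{pf}
Apply Lemma 2.1(b), with $a=2A$, to $E$ and to $E-\tilde E$. On the line $\sigma=3A+jb$,
where $0\le j\le J+1$, Lemma 3.2 and (2.2) give
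\[ \frac{\cD E}{E}-\frac{\cD\tilde E}{\tilde E}\ll Y^{-A-jb}\tau^l\,\Theta\ll Q^{-1}\tau^{-j-2}\,\Theta.\]
By Plancherel's theorem, $\|\Phi(c,u)-\Phi(\tilde c,\tilde u)\|\ll\Theta/Q$. The nearest
point projection onto $\cC$ does not increase distances, so both assertions follow from the
contraction principle.
\end{pf}
The idea of meeting infinitely many Fourier conditions by moving points, through a fixed
point argument, goes back at least to Kargaev \cite{Ka}.

\sect{\S4. Square-root cancellation}
From now on the $u_n$ are independent and uniformly distributed on $(0,1)$, and $c=c(u)$.
The letter $T$ runs over $1,2,4,\ldots$. Fix a smooth even partition of unity
$1=\sum_T\chi_T(t)$, where $\chi_1$ is supported in $[-2,2]$ and, for $T\ge2$,
$\chi_T(t)=\chi(t/T)$ is supported in $T/2\le|t|\le2T$. For $0<\eps\le\eps_0$ put
$a=\frac12+\eps$ and
\begin{align*}
P_T(v)&=\frac1{2\pi}\int\chi_T(t)E(a+it)e^{itv}\,dt,\\
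P^*_T(v)&=\frac1{2\pi}\int\chi_T(t)\frac{G(a+it)}{G(a-it)}E(a+it)e^{itv}\,dt.
\end{align*}
We use the weight $\Omega_T(v)=\min\{T,\max\{1,e^v\}\}$, which satisfies
\[ \Omega_T(v+w)\le\Omega_T(v)\Omega_T(w),\qquad \Omega_T(w)\ll1+T|w|.\tag{4.1}\]

\begin{stm}{Proposition 4.1}
Given $0<\eps\le\eps_0$ and $\eta>0$, there is a constant $C_0$, independent of $Q$, such that
with probability at least $1-\eta$ the following hold for all $T$ and $v$:
\begin{enumerate}
\item $|E(s)|^{\pm1}\le C_0\tau^\eps$ for $\sigma\ge a$;
\item $|P_T^*(v)|\le C_0T^{1/2+\eps}$;
\item $|P_T(v)|\le C_0T^{1+6\eps_0}\,\Omega_T(v)^{-1/2}$.
\end{enumerate}
\end{stm}

\sub{4.1 A martingale inequality}
Let $(\cF_n)$ be a filtration and write $\E_n$ for expectation conditional on $\cF_n$.
Suppose that $\mu_n$ is an $\cF_n$-measurable real measure on $[0,\infty)$ with
\[ \E_{n-1}\mu_n=0,\qquad\|\mu_n\|_\eps\le\tfrac14,\qquad\|\mu_n\|_{1+\eps}\ll n^{-1-\eps}.\tag{4.2}\]
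Form the convolution products
\[ M_n=\prod_{k\le n}(1+\mu_k),\qquad M_n^+=\prod_{k\le n}\bigl(1+|\mu_k|+\E_{k-1}|\mu_k|\bigr),\]
where $|\mu_k|$ is the variation measure. The next lemma bounds $M_n$ locally by the square
root of $M_n^+$. Its proof uses Burkholder's method of special functions \cite{Bu}.

\begin{stm}{Lemma 4.2}
Let $r\ge4$. Let $\phi$ and $S>0$ be non-random bounded continuous functions on $\R$, with
$|\phi|^2\le S$ and $S$ integrable. Put $F_n=\phi*(M_n)_{[a]}$ and
$S_n=S*(M_n^+)_{[1+\eps]}$. Then, uniformly in $n$,
\[ \E\,\cU_n\ll_r\int S,\qquad\mbox{where}\quad\cU_n=\int|F_n|^rS_n^{1-r/2}\,dv.\]
\end{stm}
\begin{pf}
For $z,x\in\C$ and $w,y>0$ we have
\[ \frac{|z+x|^r}{(w+y)^{r/2-1}}\le\frac{|z|^r(1+y/w)+r|z|^{r-2}\Re(\bar zx)}{w^{r/2-1}}
+C_r\frac{|x|^r}{y^{r/2-1}}.\tag{4.3}\]
Indeed, by homogeneity we may take $z=w=1$. If $C$ is large, then
$|1+x|^r\le(1+r\Re x+C|x|^2)+C|x|^r$, and the bracket is non-negative. Also
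$C|x|^2\le y+C^{r/2}|x|^ry^{1-r/2}$. Together these give (4.3).

Apply (4.3) at each point $v$, with
\[ z=F_{n-1},\quad x=F_{n-1}*(\mu_n)_{[a]},\quad y=S_{n-1}*|\mu_n|_{[1+\eps]},\quad
w=S_{n-1}+\E_{n-1}y.\]
(If $y=0$ then $x=0$, and the last term is omitted.) Here $z+x=F_n$ and $w+y=S_n$. Since
$\E_{n-1}x=0$ and $(S_{n-1}/w)^{r/2-1}\le1-\E_{n-1}y/w$, we get
\[ \E_{n-1}\,\cU_n\le\cU_{n-1}+C_r\,\E_{n-1}\int|x|^ry^{1-r/2}\,dv.\]
The Cauchy--Schwarz inequality gives $|x|^2\le\|\mu_n\|_\eps\,|F_{n-1}|^2*|\mu_n|_{[1+\eps]}$.
By H\"older's inequality,
\[ |x|^ry^{1-r/2}\le\bigl(|F_{n-1}|^rS_{n-1}^{1-r/2}\bigr)*|\mu_n|_{[1+\eps]}.\]
Hence $\E_{n-1}\,\cU_n\le(1+O(n^{-1-\eps}))\,\cU_{n-1}$, while $\cU_0\le\int S$.
\end{pf}

\sub{4.2 Extracting a martingale from $E$}
Through $c(u)$, each $q_n$ depends on the whole sequence $u$, so the partial products of $E$
do not form a martingale. We repair this separately for each $T$, by revealing the leading
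digits of $u$ in advance. We measure the clustering of the g-integers by
\[ X_T=\sup_v\ \Omega_T(v)\,e^{-(1+\eps/2)v}\,\#\{\gn\in\cN:v\le\log\gn\le v+1/T\}.\]
Since $1\in\cN$ and $\zeta(1+\eps/2)\ll1$, we have $1\le X_T\ll T$.

\begin{stm}{Lemma 4.3}
For each large $T$ there are a filtration and measures $\mu_n$ satisfying $(4.2)$, with
$\mu_n(s)\ll n^{-\sigma}$ for $\frac12\le\sigma\le3$, such that the following hold.
\begin{enumerate}
\item In the region $\frac12+\frac\eps2\le\sigma\le3$, $T/4\le|t|\le4T$, the products $M_n$
converge uniformly to a limit $M$, and $E=MB_1B_2$ with $B_1^{\pm1},B_2^{\pm1}\ll1$.
\item On the support of $\chi_T$, the function $B_1(a+it)$ agrees with the Fourier transform of a
measure $\varpi$ with $\int\Omega_T^{1/2}d|\varpi|\ll1$. The measure $(B_2)_{[a]}-\delta_0$ has a
density whose $L^1$ and $L^\infty$ norms are $O(1)$.
\item For all $n$ and $v$, $(M_n^+)_{[1+\eps]}([v,v+1/T])\ll T^{2\eps_0}X_T/\Omega_T(v)$.
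\end{enumerate}
\end{stm}
\begin{pf}
Call $n$ {\em small} if $n\le T^{\eps_0}$, and {\em large} otherwise. For small $n$, divide
$(0,1)$ into $\lceil T/n^3\rceil$ equal intervals and let $u_n^*$ be the midpoint of the one
containing $u_n$. For large $n$ put $u_n^*=\frac12$. In both cases
$|u_n-u_n^*|\le n^{L-3}/T$. Let $\cF_n$ be generated by $u_1,\ldots,u_n$ and all the $u_k^*$.
Let $\Psi_n$ be the function $\Psi$ belonging to
$c(u_1,\ldots,u_{n-1},u_n^*,u_{n+1}^*,\ldots)$. It is $\cF_{n-1}$-measurable, and by (3.6) and (3.9)
\[ \Psi_n-\Psi\ll\frac{n^{3A}}T\sum_{k\ge n}k^{-3A-3}\ll\frac1{n^2T}\qquad\mbox{on }I_n.\tag{4.4}\]
In particular the intervals $V_n=\Psi_n(I_n)$ have length $O(1/n)$ and bounded overlap.

Let $v_n=\Psi_n(y_n)$, let $\ell_n^*$ be the image of $h_n(y)dy$ under $\Psi_n$, and put
\[ E_n^*=\frac1{1-e^{-sv_n}}\quad(n\mbox{ small}),\qquad
E_n^*=\frac{e^{-\ell_n^*(s)}}{1-e^{-sv_n}}\quad(n\mbox{ large}).\]
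Fix a large constant $n_0=n_0(\eps)$. For $n<n_0$ put $\mu_n=0$, and for $n\ge n_0$ put
\[ \nu_n=\E_{n-1}E_n^*-1,\qquad\mu_n=E_n^*-\E_{n-1}E_n^*.\]
These have $\|\cdot\|_\sigma$-norm $O(n^{-\sigma})$ for bounded $\sigma\ge\eps$. Thus (4.2)
holds and $\|\nu_n\|_\eps\le\frac14$. Define
\[ B_1=\prod_{n<n_0}E_n\prod_{n\ge n_0}\frac{E_n}{E_n^*}
\prod_{\substack{n\ge n_0\\ n\ {\rm small}}}\Bigl(1+\frac{\nu_n}{1+\mu_n}\Bigr),\qquad
B_2=\prod_{n\ {\rm large}}\Bigl(1+\frac{\nu_n}{1+\mu_n}\Bigr).\]
We shall see that both products converge absolutely and uniformly in the region of (a).
Lemma 3.2 then gives the convergence of $M_n$ and the identity $E=MB_1B_2$.

{\em The factor $B_1$.} Write $[n^{-2}]$ for any measure on $[0,\infty)$ of
$\|\cdot\|_\eps$-norm $O(n^{-2})$. Since $e^{-sv}-e^{-sv'}=s\int_v^{v'}e^{-sw}dw$, (4.4) shows that
\[ \log(E_n/E_n^*)=(s/T)[n^{-2}],\]
apart from an extra term $-\ell_n$ when $n$ is small. The density of $\ell_n$ has variation
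$O(n)$, and $n^3\le T$ for small $n$. So integration by parts gives $\ell_n=(T/s)[n^{-2}]$
for such $n$. Also, for small $n$, Lemma 3.1(b) and (3.2) show that the law of $v_n$ given
$\cF_{n-1}$ is carried by an interval of length $O(n^2/T)$ and has a density of variation
$O(T/n^2)$. Hence
\[ \nu_n=\sum_{k\ge1}\E_{n-1}e^{-ksv_n}=(T/s)[n^{-2}].\]
These formulae give $B_1^{\pm1}\ll1$. By (4.1), $\int\Omega_T^{1/2}d|\varpi|$ is an algebra norm on
measures $\varpi$ on $\R$. If $\mu$ is carried by $[0,\infty)$, the norm of $\mu_{[a]}$ is at
most $\|\mu\|_\eps$. On the support of $\chi_T$, the functions $((a+it)/T)^{\pm1}$ agree with
Fourier transforms of functions which are $O(T(1+T|v|)^{-2})$, and so of bounded norm.
This proves (b) for $B_1$.

{\em The factor $B_2$.} Let $n$ be large. Expand $E_n^*$ in powers of $e^{-sv_n}$ and
$\ell_n^*$, giving each of these weight one. The part of weight $k\ge1$ is $\delta_{kv_n}$
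plus a density $O(n)$ carried by the dilate $kV_n$. Its conditional expectation is a density
$O(n)$ on $kV_n$. The part of weight one is the image of $\omega_n$ under $\Psi_n$. As $u_n$
is independent of $\cF_{n-1}$, this part has conditional expectation zero by Lemma 3.1(b).
The part of weight $k$ of $(1+\mu_n)^{-1}$ has total variation at most $C^k$. Therefore
$\nu_n/(1+\mu_n)$ has a density
\[ \ll\sum_{k\ge2}C^kn\,1_{kV_n}(v).\]
Multiply by $e^{-av}$ and sum over $n$. The result has integral $\ll\sum n^{-2a}\ll1$. By
bounded overlap it is everywhere $\ll\sum_{k\ge2}\sup_{n\ge n_0}C^kn^{1-ak}\ll1$, with a
new constant $C$. This proves (b) for $B_2$. Also $\nu_n(s)\ll n^{-2\sigma}$, which
completes the proof of (a).

{\em The majorant.} For large $n$, the measure $|\mu_n|+\E_{n-1}|\mu_n|$ is at most
$\sum_{k\ge1}\delta_{kv_n}$ plus a density $O(n\sum_{k\ge1}1_{kV_n})$. After multiplication by
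$e^{-(1+\eps)v}$, the sum of these densities over $n$ is bounded in $L^1$ and $L^\infty$, as
above. So the terms of $(M_n^+)_{[1+\eps]}$ which involve at least one of these densities have
bounded total density, and contribute $O(1/T)$ to (c).

For small $n$, the measure $|\mu_n|+\E_{n-1}|\mu_n|$ is at most a sum over $k\ge1$ of measures
of mass $4$, the $k$th lying within $O(kn^2/T)$ of $k\log q_n$. The remaining terms of
$M_n^+$ are thus indexed by g-integers. The term for $\gn$ lies within
$O(T^{2\eps_0-1}\log\gn)$ of $\log\gn$, and it has mass at most $\gn^{\eps/4}$ if $n_0$ is large.
Those $\log\gn$ whose terms meet $[v,v+1/T]$ are covered by $O(T^{2\eps_0}(1+|v|))$
intervals of length $1/T$. On these intervals $\Omega_T\asymp\Omega_T(v)$ and, for large $T$,
$\gn^{1+3\eps/4}\ll e^{(1+7\eps/8)v}$. Part (c) now follows from the definition of $X_T$.
\end{pf}

\sub{4.3 Proof of Proposition 4.1}
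For bounded $T$ and $t$ the estimates follow from Lemma 3.2, and (a) is trivial for
$\sigma\ge2$. So let $T$ be large, and take $r=2/\eps$. Let $\lambda$ be a large constant, on
which the implied constants in our conclusions may depend. In each of the first three steps we
discard an event of probability $O(1/(\lambda T))$. The total over all $T$ is less than
$\eta$ if $\lambda$ is large enough.

\smallskip
{\em Step 1.} In the region of Lemma 4.3(a) we have
$\E_{n-1}|1+\mu_n(s)|^{\pm r}\le1+O(n^{-1-\eps})$, and so $\E|M(s)|^{\pm r}\ll1$. By
subharmonicity, the supremum of $|M|^{\pm r}$ over $a\le\sigma\le2$, $T/2\le|t|\le2T$ has
expectation $O(T)$. We may therefore assume that it is at most $\lambda T^2$. Then
$M^{\pm1}\ll T^\eps$ there, which proves (a).

\smallskip
{\em Step 2.} In Lemma 4.2 take
\[ \phi(v)=\frac{T^{-1/2}}{2\pi}\int\chi_T(t)\frac{G(a+it)}{G(a-it)}e^{itv}\,dt,\qquad
S=|\phi|^2+e^{-v^2}.\]
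The quotient has modulus one, and its argument has second derivative $d/t+O(t^{-2})$. So
$\phi\ll1$ by van der Corput's lemma, and $\int S\ll1$ by Plancherel's theorem. Since
$\|M_n^+\|_{1+\eps}\ll1$, we have $S_n\ll1$. By Lemma 4.2 and Fatou's lemma we may assume that
\[ \liminf_{n\to\infty}\,\cU_n\le\lambda T.\tag{4.5}\]
Then $F=\lim F_n$ satisfies $\int|F|^r\ll T$. Now $F=F*k_T$, where $k_T(v)=Tk(Tv)$ for a fixed
Schwartz function $k$. H\"older's inequality therefore gives $F\ll T^{2/r}=T^\eps$. Since
$P_T^*=T^{1/2}F*(B_2)_{[a]}*\varpi$, this proves (b).

\smallskip
{\em Step 3.} Now define $\phi$ in the same way but without the quotient, and let $S$ be a
suitable constant multiple of $T(1+T|v|)^{-4}$. By Lemma 4.3(c) and (4.1),
$S_n\ll T^{1+2\eps_0}X_T/\Omega_T$. We may again assume (4.5). As $\Omega_T\le T$, it follows that
\[ \int\bigl(\Omega_T^{1/2}|F|\bigr)^r\,dv\ll T\,(T^{1+2\eps_0}X_T)^{r/2}.\]
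Using $F=F*k_T$ and (4.1), we obtain $F\ll T^{1/2+2\eps_0}X_T^{1/2}\Omega_T^{-1/2}$.
Convolution with $(B_2)_{[a]}$ changes $F$ by $O(\|F\|_{L^2})$, which is $O(T^\eps)$ by
Step 1, so it preserves this bound. Convolution with $\varpi$ preserves it by (4.1). Hence
\[ P_T(v)\ll T^{1+2\eps_0}X_T^{1/2}\,\Omega_T(v)^{-1/2}\qquad\mbox{for all }T\mbox{ and }v.\tag{4.6}\]

{\em Step 4.} It remains to bound $X_T$, and (4.6) itself does this. Let $v\ge-1$. Take a smooth
$\phi\ge0$ which equals $1$ on $[v,v+1/T]$, is supported within $2/T$ of $v$, and satisfies
$\phi^{(j)}\ll T^j$. By (3.3), the measure $\sum_{\gn}\delta_{\log\gn}$ differs from the measure
$E$ by a density $O(e^{(1+\eps/2)w})$ at the point $w$. By (a) we may compute $\int\phi\,dE$ on
the line $\sigma=a$. This gives
\[ \sum_{\gn\in\cN}\phi(\log\gn)=\sum_{T'}\int\phi(w)e^{aw}P_{T'}(w)\,dw+O(e^{(1+\eps/2)v}/T).\]
For $T'>T$ we integrate by parts twice. The second primitive of $P_{T'}$ is $T'^{-2}$ times its
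convolution with a kernel of the form $k_{T'}$, so it obeys (4.6) with an extra factor
$T'^{-2}$. Thus the term $T'$ is in all cases
\[ \ll e^{av}\,T^{-1}\min\{1,T/T'\}^2\,T'^{\,1+2\eps_0}X_{T'}^{1/2}\,\Omega_{T'}(v)^{-1/2}.\]
Now $\Omega_T(v)e^{(a-1-\eps/2)v}\ll T^{\eps/2}\Omega_T(v)^{1/2}$ and
$\Omega_T/\Omega_{T'}\le\max\{1,T/T'\}$. Therefore
\[ X_T\ll1+T^{\eps/2}\sum_{T'}T'^{\,2\eps_0}X_{T'}^{1/2}\min\{(T'/T)^{1/2},\,T/T'\}.\]
So if $X_T\ll T^\vartheta$ for all $T$, with $0\le\vartheta\le1$, then
$X_T\ll T^{3\eps_0+\vartheta/2}$ for all $T$. Starting from $\vartheta=1$, we reach
$X_T\ll T^{8\eps_0}$ in finitely many steps. Then (4.6) gives (c).\hfill$\Box$

\sect{\S5. Proof of Theorem 1.1}
\sub{5.1 Inverse transforms of the correction}
Let $m(s)$ be holomorphic for $\sigma>0$, with
\[ m^{(j)}(s)\ll\tau^{-j}m^*(\tau)\qquad(j=0,1,2;\ \tfrac14\le\sigma\le2),\]
where $m^*$ is bounded, positive, and satisfies $m^*(x)/m^*(y)\le\max\{x/y,y/x\}^2$. Write
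\[ \langle F\rangle=\frac1{2\pi i}\int_{(2)}m(s)F(s)e^{sv}\,ds.\]

\begin{stm}{Lemma 5.1}
Suppose that the bounds of Proposition 4.1 hold for a given $\eps$. Then for all real $v$
\[ \langle\cR E\rangle\ll Q^{-1/2}e^{(1+\eps)v}\sum_Tm^*(T)\,T^{1/2-d/4+6\eps_0}.\tag{5.1}\]
If also $\tau^2m^*(\tau)$ is bounded and $x=e^v\ge1$, then
\[ \langle E+\cR E\rangle\ll_Qx^{1/2+2\eps}\sum_Tm^*(T)\Bigl\{T^{1/2+\eps}
+\frac{T^{1+6\eps_0}}{\min\{T,x\}^{1/2}}\min\Bigl\{1,\frac{T^{d/2}}x\Bigr\}^{1/4}\Bigr\}.\tag{5.2}\]
\end{stm}
\begin{pf}
Insert (2.4), replace $z$ by $\bar z$ in its second term, and put $z=a+it$, $s=z+w$. The
double integral converges absolutely, and
\[ \langle\cR E\rangle=\frac1{2\pi}\int\Bigl\{E(z)K_1(t)+\frac{G(\bar z)}{G(z)}E(\bar z)K_2(t)\Bigr\}e^{itv}\,dt.\tag{5.3}\]
Here
\[ K_1(t)=\frac1{2\pi i}\int_{(\sigma-a)}\frac{G(z)}{G(z+w)}\,m(z+w)K(-w)e^{(a+w)v}\,dw\]
for any $\sigma\in(a,2]$, and $K_2$ is the same integral with $K(w+2\eps)$ in place of
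$K(-w)$. By (2.3),
\[ K_1^{(j)}(t),\ K_2^{(j)}(t)\ll\tau^{-j}m^*(\tau)\,e^{\sigma v}Y^{a-\sigma}\qquad(j=0,1,2).\tag{5.4}\]

Now insert $1=\sum\chi_T(t)$ in (5.3). A function whose $j$th derivative is $O(BT^{-j})$ for
$j\le2$ and $\tau\asymp T$ agrees, on the support of $\chi_T$, with the Fourier transform of a
function of size $O(BT(1+T|w|)^{-2})$. The two terms belonging to $T$ are convolutions of
such functions with $P_T(v)$ and $P_T^*(-v)$. By Proposition 4.1 and (4.1), they are
\[ O\bigl(BT^{1+6\eps_0}\Omega_T(v)^{-1/2}\bigr)\qquad\mbox{and}\qquad O\bigl(BT^{1/2+\eps}\bigr)\]
respectively, where $B$ is the bound supplied by (5.4). For $K_2$ take $\sigma=a+\frac12$. For
$K_1$ take the better of $\sigma=a+\frac12$ and $\sigma=a+1$, which gains a factor
$\min\{1,e^v/Y\}^{1/2}\ll(\Omega_T(v)/T)^{1/2}$. This proves (5.1).

For (5.2), take $\sigma=a+\eps$ in the bound for $K_2$. Adding $\langle E\rangle$ replaces $K_1$ by
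$K_1+m(z)e^{av}$. By the residue theorem, this is the integral defining $K_1$ taken with
$\sigma=\frac14$. Use this expression when $x\ge QT^{d/2}$, and the sum $K_1+m(z)e^{av}$
otherwise. In both cases we may take $B=m^*(T)x^a\min\{1,QT^{d/2}/x\}^{1/4}$, and (5.2) follows.
\end{pf}
We shall use the smoothing factor $g_U(s)=\exp((s-1)^2/U^2)$, where $U\ge1$.

\sub{5.2 The functional equation}
By Proposition 4.1 there is an event $\mathcal G$, of probability at least $\frac12$, on which its
bounds hold for $\eps=\eps_0$ with $C_0$ independent of $Q$. After removing a null set, they also
hold on $\mathcal G$ for each $\eps=\eps_0/k$ ($k\in\N$), with some finite constant.
Let $u\in\mathcal G$. We show that $\Phi=\Phi(c(u),u)$ lies in $\cC$ when $Q$ is large.

Take $\eps=\eps_0$ and $\sigma_1=\min\{\sigma_0,\frac34\}$. By Lemma 2.1(b) and Proposition 4.1(a),
\[ \frac{\cR E}E,\ \frac{\cD E}E\ll Y^{a-\sigma}\tau^{2\eps_0}\qquad(\sigma_1\le\sigma\le3).\tag{5.5}\]
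Hence $|\cD E/E|\le\frac12$ for $\sigma\ge\sigma_1$ when $Q$ is large, and (3.7) continues to
this half-plane. Given $v\ge v_0$, put $U=e^{v/8}$ and write
\[ \hat\Phi=\Bigl(\hat\Phi-\frac{\cR E}E\Bigr)+g_U\frac{\cR E}E+\frac1E\,(1-g_U)\cR E.\]
We estimate the inverse transforms of the three terms at the point $v$.

The first term is $O(Y^{2(a-\sigma)}\tau^{4\eps_0})$. On the line $\sigma=1-\kappa$ the exponent of
$\tau$ is $-1-d\kappa+(d+4)\eps_0<-1$. So this term contributes $O(Q^{-1/5}e^{(1-\kappa)v})$.

On the line $\sigma=\frac34$, (5.5) shows that the second term contributes
$O(Q^{-1/5}Ue^{3v/4})$.

For the third term use (5.1), with $m=1-g_U$ and $m^*(\tau)=\min\{1,\tau/U\}$. Since
$d/4-\frac12=d\kappa>\kappa+6\eps_0$, the inverse transform of $(1-g_U)\cR E$ is
$O(Q^{-1/2}U^{-\kappa}e^{(1+\eps_0)w})$ at every real point $w$. Convolution with $1/E$ preserves
this bound, because $\|1/E\|_{1+\eps_0}\ll1$.

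Altogether,
\[ \Phi(v)\ll Q^{-1/5}e^{(1-\kappa/16)v}.\]
On the other hand, (3.8) on the line $\sigma=1+Jb$, together with (2.2), gives
$\Phi^{(J)}(v)\ll Q^{-1}e^{(1+Jb)v}$. On an interval of length $h$ one has
\[ \sup|\Phi^{(j)}|\ll h^{-j}\sup|\Phi|+h^{J-j}\sup|\Phi^{(J)}|.\]
Taking $h=e^{-bv}$, we find that $\Phi^{(j)}(v)\ll Q^{-1/5}e^{(1+jb)v}$ for $1\le j\le J$.

Thus $\Phi\in\cC$ for all large $Q$, and so $c(u)=\Phi$. By (3.3) and (3.7),
\[ \zeta=\zeta_0\,(E+\cD E)=\zeta_0\,E\,\Bigl(1+\frac{\cD E}E\Bigr).\tag{5.6}\]
By (2.1), $\xi=HG\cdot(E+\cD E)$. The last two factors in (5.6) do not vanish for
$\sigma\ge\sigma_0$, and in particular $\xi(1)\ne0$. Lemma 2.1(a) now proves part (a) of the theorem.

\sub{5.3 The zeros and $\psi(x)$}
From now on $Q$ and $u\in\mathcal G$ are fixed, and constants may depend on them. By (5.6), the
zeros of $\zeta$ in $\sigma\ge\sigma_0$ are those of $\zeta_0$, namely the points of $\cZ$.

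Let $\eps=\eps_0/k$. Lemma 2.1(b) and Proposition 4.1(a) give $\cD E/E\ll\tau^{-\eps}$ for
$\frac12+4\eps\le\sigma\le3$. So $\zeta^{\pm1}\ll\tau^\eps$ for $\sigma\ge\frac12+4\eps$ and large
$|t|$. As $k$ is arbitrary, this proves (c).

In particular, each half-plane $\sigma\ge\frac12+\eps$ contains only finitely many zeros. Choose
$\sigma_2\in(\frac12,\sigma_0)$ so that the only zeros with $\sigma\ge\sigma_2$ are those in $\cZ$.
By (c) and the Borel--Carath\'eodory theorem, $\zeta'/\zeta\ll\log\tau$ for $\sigma\ge\sigma_2$ and
large $|t|$. In the formula
\[ \int_x^{x+1}\psi(y)\,dy=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'(s)}{\zeta(s)}\,
\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\,ds\]
move the line to $\sigma=\sigma_2$. The residues give $x-\sum_{z\in\cZ}x^z/z+O(1)$, and the new
integral is $O(x^{\sigma_2}\log^2x)$. Since $\psi$ is non-decreasing, (b) follows.

\sub{5.4 The function $N(x)$}
Again let $\eps=\eps_0/k$, with $k$ large. Put
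\[ N_U(x)=\frac1{2\pi i}\int_{(2)}\zeta(s)g_U(s)\frac{x^s}s\,ds
=\frac U{2\sqrt\pi}\int N(xe^{-w})\,e^{w-U^2w^2/4}\,dw.\]
Let $X$ be large, $x\asymp X$ and $U=X^{1/d-\eps}$. By the functional equation,
$\zeta(s)\ll\tau^{d(1/2+B)}$ on the line $\sigma=-B<0$. The integral over this line is therefore
$O(x^{-B}U^{d(1/2+B)})$, which is $O(1)$ if $B$ is large. The integrand has a simple pole at $1$,
at most a double pole at $0$, and no other poles. Hence
\[ N_U(x)=\rho x+O(\log x),\]
where $\rho>0$ is the residue of $\zeta$ at $1$.

By (5.6), $N_X(x)-N_U(x)=\langle E+\cD E\rangle$, where
\[ m(s)=\frac{\zeta_0(s)}s\bigl(g_X(s)-g_U(s)\bigr),\qquad
m^*(\tau)=\min\Bigl\{\frac1U,\frac1\tau,\frac X{\tau^2}\Bigr\}.\]
Note that $m$ is regular at $s=1$. Lemma 2.1(b), used on the line $\sigma=a+\eps$, gives
$\langle\cD E-\cR E\rangle\ll x^{1/2+2\eps}/U$. In (5.2), the first term in braces contributes
$O(U^{-1/2+\eps})$ to the sum. The second term contributes
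\begin{align*}
&O(U^{-1/2}x^{6\eps_0-1/16})&&\mbox{from }T\le x^{3/(2d)},\\
&O(x^{-\frac3{2d}(\frac12-6\eps_0)})&&\mbox{from }x^{3/(2d)}<T\le x,\\
&O(x^{-1/2+6\eps_0})&&\mbox{from }T>x,
\end{align*}
and each of these is $O(U^{-1/2})$. Therefore
\[ N_X(x)=\rho x+O(x^{\frac12-\frac1{2d}+4\eps}).\]
Since $N$ is non-decreasing and $N(y)\ll y^2$, we have
\[ N_X(Xe^{-h})-O(1)\le N(X)\le N_X(Xe^h)+O(1),\qquad h=(\log X)/X.\]
This proves the upper bound in (d).

Suppose that the estimate in (d) held for some negative $\eps$. Then, by Plancherel's theorem,
\[ \frac{\zeta(s)}s-\frac\rho{s-1}=\int_1^\infty(N(x)-\rho x)x^{-s-1}\,dx\]
would be square integrable on some line with $0<\sigma<\frac12-\frac1{2d}$. But
$d(\frac12-\sigma)>\frac12$ on such a line, so (c) and the functional equation give
$|\zeta(s)|\gg\tau^{1/2}$ for large $|t|$. This contradiction completes the proof of (d).

\sub{5.5 The number of systems}
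Suppose that $u$ and $\tilde u$ differ only in the $n$th coordinate, by $\delta>0$. Then
$|y_n-\tilde y_n|\ge\frac23\delta$ by Lemma 3.1(b). On $I_n$ we have $\Psi'\asymp1/n$, while
$\Psi-\tilde\Psi\ll\delta n^{1-L}$ by (3.6) and (3.9). So $q_n\ne\tilde q_n$, provided that $n$ is a
sufficiently large constant.

By Fubini's theorem, the other coordinates can be fixed so that $u\in\mathcal G$ for a set of
values of $u_n$ of positive measure. Such a set has the cardinality of the continuum, and its
elements give distinct systems $\cP(c(u),u)$. Theorem 1.1 is proved.\hfill$\Box$

\end{document}
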